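# Quantum rigidity of the classical distance-transitive graphs, generalized polygons and Paley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide which graphs of diameter at least 3 in the classical families of distance-transitive graphs have quantum symmetry. They are exactly the Hamming graphs $H(d,q)$ with $q\ne3$ and the halved, folded and folded halved cubes. We also show that finite thick generalized polygons and Paley graphs have no quantum symmetry. This answers Schmidt's questions on Johnson graphs and the Tutte 12-cage, proves a conjecture of Schmidt and Yamashita, and settles the problem of Banica, Bichon and Chenevier on vertex-transitive graphs of prime order.

## 1. Introduction

A *magic unitary* is a square matrix of projections in a unital C\*-algebra whose rows and columns sum to 1. A *quantum automorphism* of a finite graph $\Gamma$ with adjacency matrix $A$ is a magic unitary $u$ with $uA=Au$. The graph has *no quantum symmetry* if the entries of every such $u$ commute. Equivalently, Banica's quantum automorphism group [Ba] equals $\operatorname{Aut}\Gamma$. We then call $\Gamma$ **rigid**.

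### Previous results

- Schmidt [S1] proved rigidity for the odd graphs, $H(d,3)$, the graphs $J(n,2)$ and $K(n,2)$ with $n\ge5$, and the cubic distance-transitive graphs of order at least 10. He showed that the other Hamming graphs of diameter at least 2 have quantum symmetry. He left open $J(n,k)$ for $k\ge3$, the Tutte 12-cage, and the Paley graphs of order greater than 17. For the quantum automorphism groups of Hamming graphs and relatives of the cube, see [S2, G].
- Schmidt and Yamashita [SY] treated all 3-transitive graphs except the orthogonal graphs $\mathrm O^-(6,q)$ with $q>3$. They conjectured that these are rigid.
- Banica, Bichon and Chenevier [BBC] began the study of vertex-transitive graphs of prime order $p$, and Chassaniol [Ch] continued it. The strongest result I know is Marashdeh's [M]. Such a graph, if neither complete nor empty, is rigid when $p\le250$ or $p>(h-1)(h-2)+2$, where $h$ is the order of its multiplier group. This covers finitely many Paley graphs.
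- Ciardo, Hebbeker, Joubert, Kreiß and Mottet [C+] proved commutativity of the quantum polymorphisms of Kneser graphs, $q$-Kneser graphs, and complements of Johnson and Grassmann graphs, for $n>2k$. They work in the finite-dimensional oracular model, where measurements at adjacent vertices are assumed to commute. We make no such assumption.

### New results

The first theorem covers all the standard families of distance-transitive graphs of unbounded diameter; see [BCN, Chapter 9] and [DKT, §3.1].

**Theorem A.** *Let $\Gamma$ have diameter at least 3 and belong to one of these families:*

- *cycles, Hamming graphs, halved cubes, folded cubes, folded halved cubes;*
- *Johnson, folded Johnson, odd and doubled odd graphs;*
- *Grassmann, doubled Grassmann, dual polar and half dual polar graphs;*
- *bilinear, alternating and Hermitian forms graphs.*

*Then $\Gamma$ has quantum symmetry if and only if it is a Hamming graph $H(d,q)$ with $q\ne3$, or a halved, folded or folded halved cube.*

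The first line of the list and the odd graphs were known. The rest follows from the next theorem, which also covers many graphs of diameter 2 and many that are not distance-transitive.

**Theorem B.** *The following graphs are rigid.*

1. *The incidence graph of any finite thick generalized $n$-gon with $n\ge3$, and its collinearity graph if $n\geq4$.*
2. *The Johnson graphs $J(n,k)$ with $3\le k\le n-3$, the Kneser graphs $K(n,k)$ with $n>2k\ge6$, and the folded Johnson graphs $\bar J(2k,k)$ with $k\ge5$.*
3. *The collinearity graphs of finite classical polar spaces of rank at least 3; the Grassmann graphs $J_q(n,k)$ with $2\le k\le n-2$; the half dual polar graphs $D_{n,n}(q)$ with $n\ge4$; the graphs $E_{6,1}(q)$ and $E_{7,7}(q)$; and the non-bipartite dual polar graphs of diameter at least 2.*
4. *The bilinear, alternating and Hermitian forms graphs of diameter at least 2, except $\mathrm{Bil}(2\times2,2)$, $\mathrm{Alt}(4,2)$ and $\mathrm{Her}(2,2)$.*
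5. *The doubled odd graphs, the doubled Grassmann graphs, the bipartite dual polar graphs $D_n(q)$ with $n\ge3$, and the point–hyperplane incidence graphs of $\mathrm{PG}(m,q)$ with $m\ge2$.*

The exceptions in (4) are the affine polar graphs $\mathrm{VO}^+(4,2)$, $\mathrm{VO}^+(6,2)$ and $\mathrm{VO}^-(4,2)$. They do have quantum symmetry [SY].

Part (1) includes every finite projective plane. It includes the Tutte 12-cage, the only cubic distance-regular graph that is not distance-transitive, so Schmidt's theorem extends to all cubic distance-regular graphs of order at least 10. It also proves the Schmidt–Yamashita conjecture, since $\mathrm O^-(6,q)$ is the collinearity graph of a generalized quadrangle of order $(q,q^2)$.

**Theorem C.** *Let $H$ be a proper subgroup of $\mathbb F_q^\times$. Let $u$ be a magic unitary indexed by $\mathbb F_q$ with $u_{xa}u_{yb}=0$ whenever $(x-y)H\ne(a-b)H$. Then the entries of $u$ commute. In particular:*

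1. *Every Paley graph, of any prime power order, is rigid.*
2. *A vertex-transitive graph of prime order $p\ge5$ has quantum symmetry if and only if it is complete or empty.*

I claim no priority for individual small members of these families. No proof uses a computer. Standard facts about the geometry of the graphs are stated where they are used.

## 2. Basic tools

Let $u$ be a quantum automorphism of a connected graph $\Gamma$ with vertex set $V$. Write $\Gamma_i(a)$ for the set of vertices at distance $i$ from $a$. Put $\Gamma(a)=\Gamma_1(a)$ and $\mu(a,c)=\Gamma(a)\cap\Gamma(c)$. For $f\in\mathbb C^V$ and $S\subseteq V$, put
$$u_y(f)=\sum_bf(b)u_{yb},\qquad u_{y,S}=\sum_{b\in S}u_{yb},\qquad u_{S,b}=\sum_{y\in S}u_{yb}.$$
The map $f\mapsto u_y(f)$ is a unital \*-homomorphism. Two rows *commute* if each entry of one commutes with each entry of the other.

The following three rules, and Lemma 2.2, are variants of tools in [S1, §3].

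**(R1)** *For magic unitaries $u,w$ and a scalar matrix $N$, we have $uN=Nw$ if and only if $u_{xa}w_{lL}=0$ whenever $N_{xl}\ne N_{aL}$.*

For one direction, multiply the $(x,L)$ entry by $u_{xa}$ on the left and $w_{lL}$ on the right. For the other, sum $(N_{aL}-N_{xl})u_{xa}w_{lL}=0$ over $a$ and $l$. Applied to the powers of $A$, the rule gives $u_{xa}u_{yb}=0$ whenever $d(x,y)\ne d(a,b)$.

**(R2)** *Let $F\subseteq\mathbb C^V$ separate points and be closed under conjugation. If $u_{xa}u_y(f)u_{xa'}=0$ for all $f\in F$ and $a'\ne a$, then $u_{xa}$ commutes with row $y$.*

Indeed $u_{xa}u_y(f)(1-u_{xa})=0$. Taking adjoints shows that $u_{xa}$ commutes with $u_y(F)$, and $F$ generates the unital algebra $\mathbb C^V$.

**(R3)** *Suppose row $y$ commutes with all rows at distance $r$ from $y$. If $d(b,c)=r$ and $p\,u_{yb}\,p'\ne0$, then some vertex $z$ satisfies $p\,u_{zc}\ne0$ and $u_{zc}\,p'\ne0$.*

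This holds because $u_{yb}=\sum_{z\in\Gamma_r(y)}u_{yb}u_{zc}$, and the factors of each term commute.

**Lemma 2.1.** *For any elements $p,p'$ of the algebra, the matrix $M=(p\,u_{yb}\,p')_{y,b}$ commutes with $A$. Suppose its columns outside $\Omega\subseteq V$ vanish, and $\theta$ is not an eigenvalue of the subgraph induced on $\Omega$. Then $p\,u_y(f)\,p'=0$ for all $y$ and all $f$ with $Af=\theta f$.*

*Proof.* The first claim follows from $uA=Au$. Let $M_\Omega$ consist of the columns in $\Omega$, and let $\varphi$ be the characteristic polynomial of the induced adjacency matrix $A_\Omega$. Then $AM_\Omega=M_\Omega A_\Omega$, so $\varphi(A)M=0$. Hence $0=M\varphi(A)f=\varphi(\theta)Mf$. ∎

We say that $\Gamma$ has **property $(\mu)$** if, for every $c$, the map $a\mapsto\mu(a,c)$ is injective on $\Gamma_2(c)$.

**Lemma 2.2.** *Suppose rows at distance less than $j$ commute, and $u_{xa}u_{yb}u_{xa'}\ne0$. Then $d(a,c)=d(a',c)$ whenever $d(b,c)<j$. Consequently, if adjacent rows commute and $\Gamma$ has property $(\mu)$, then all rows commute.*

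*Proof.* The first claim follows from (R3) and (R1). For the second, induct on $j=d(x,y)\ge2$. If $u_{xa}u_{yb}u_{xa'}\neq0$, take $c\in\Gamma_2(a)$ on a geodesic from $a$ to $b$. Then $c$ and its neighbours lie within distance $j-1$ of $b$. So $d(a',c)=2$ and $\mu(a,c)=\mu(a',c)$, which gives $a=a'$. Apply (R2). ∎

## 3. Generalized polygons

Let $\Gamma$ be the incidence graph of a finite thick generalized $n$-gon with $n\ge3$. Thus $\Gamma$ is bipartite, with diameter $n$, girth $2n$ and all degrees at least 3. The degree is constant on each side [VM, §1.5].

**Theorem 3.1.** *$\Gamma$ is rigid.*

*Proof.* Adjacent rows commute, as observed in [S1]. Indeed, for $x\sim y$ and $a\ne a'$, the sum $\sum_bu_{xa}u_{yb}u_{xa'}=0$ has at most one nonzero term, because $a,a'$ have at most one common neighbour.

*Step 1: an eigenspace that separates vertices.* For $b\sim\ell$, put
$$T(\ell,b)=\{z: d(z,\ell)=d(z,b)+1\le n-1\}.$$
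The ball of radius $n-1$ about $\ell$ induces a tree, and these sets are its branches. They are isomorphic as rooted trees. Their spectral radius $\theta$ depends only on the side containing $\ell$. Every vertex at distance $n$ from $\ell$ has exactly one neighbour in each branch, by uniqueness of geodesics of length $n-1$.

Let $\rho_b$ be the Perron vector of $T(\ell,b)$, normalized by $\rho_b(b)=1$ and extended by zero. Its values on the branch depend only on depth. For distinct $b,b'\sim\ell$, the vector $\rho_b-\rho_{b'}$ is a $\theta$-eigenvector of $\Gamma$: the contributions cancel at $\ell$ and at each vertex at distance $n$ from $\ell$.

These eigenvectors separate vertices, even when the side of $\ell$ is prescribed. Given $v\ne v'$, choose an edge on a geodesic between them, avoiding the end edges if the length is $n$. Call its ends $\ell,b$, with $\ell$ on the prescribed side. After possibly exchanging $v$ and $v'$, the geodesic reads $v',\dots,\ell,b,\dots,v$. Then $v\in T(\ell,b)$ and $v'\notin T(\ell,b)$. So $\rho_b-\rho_{b'}$ is positive at $v$ and nonpositive at $v'$.

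*Step 2: a vanishing statement.* Let $L',P',\ell,P,L$ be a non-backtracking path, and let $x\sim x_0$. Put
$$p=u_{xP}u_{x_0L},\qquad p'=u_{xP'}u_{x_0L'}.$$
We claim that $p\,u_y(f)\,p'=0$ for every $y$ and every $\theta$-eigenvector $f$, where $\theta$ belongs to the side of $\ell$.

Let
$$S=\{c:d(c,P)=d(c,P'),\ d(c,L)=d(c,L')\},\qquad \Omega=\{b:\Gamma(b)\subseteq S\}.$$
The factors of $p$ commute, as do those of $p'$. So by (R3) and (R1), the columns of $(p\,u_{yb}\,p')$ outside $\Omega$ vanish.

We have $\ell\notin\Omega$, since $P\notin S$. A vertex at distance $n$ from $\ell$ has a neighbour in $T(\ell,P)$. That neighbour is closer to $P$ than to $P'$, so the vertex is not in $\Omega$. Thus $\Omega$ lies in the union of the branches at $\ell$.

Moreover, $\Omega$ contains no whole branch. To see this, extend $(v_0,\dots,v_4)=(L',P',\ell,P,L)$ without backtracking to $v_{n+1}$. Then $d(v_0,v_{n+1})=n-1$, so exactly one neighbour of $v_{n+1}$ is at distance $n-2$ from $v_0$. By thickness, $v_{n+1}$ has a neighbour $c$ different from this one and from $v_n$. We obtain
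$$d(c,L')=n,\qquad d(c,L)=n-2,\qquad d(c,\ell)=n.$$
So $c\notin S$, and $c$ has a neighbour in every branch.

By Perron–Frobenius, the subgraph induced on $\Omega$ has spectral radius less than $\theta$. Lemma 2.1 proves the claim.

*Step 3: propagation.* Fix $y$. Suppose row $x_1$ commutes with row $y$, and let $x\sim x_1$. Let $P\ne P'$, and let $f$ be a $\theta$-eigenvector, where $\theta$ belongs to the side not containing $P$. Since row $x_1$ commutes with rows $x$ and $y$,
$$u_{xP}u_y(f)u_{xP'}=\sum_{\ell\in\mu(P,P')}u_{x_1\ell}\,u_{xP}\,u_y(f)\,u_{xP'}\,u_{x_1\ell}.$$
Choose $x_0\sim x$ with $x_0\neq x_1$. Since $u_{x_1\ell}u_{x_0\ell}=0$,
$$u_{x_1\ell}u_{xP}=\sum_{L\sim P,\ L\ne\ell}u_{x_1\ell}u_{xP}u_{x_0L}.$$
Expand $u_{xP'}u_{x_1\ell}$ in the same way. Every resulting term vanishes by Step 2. By Step 1 and (R2), row $x$ commutes with row $y$. Starting from $x_1=y$, connectedness finishes the proof. ∎

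The collinearity graphs are treated in §7.

## 4. Proof of Theorem C

Theorem C is a quantum version of the theorem of Carlitz and McConnel [Ca, Mc]. Jacobi sums enter as they do in the Terwilliger algebras of cyclotomic schemes [IIY]. The congruence we need is the simplest case of Stickelberger's.

Let $h=|H|$, so that $2h\le q-1$. Let $\omega$ be any faithful character of $\mathbb F_q^\times$, extended by $\omega(0)=0$. Choose a generator $g$ of $\mathbb F_q^\times$ and put $\zeta=\omega(g)$. The assignment $\zeta\mapsto g$ defines a ring homomorphism $\mathbb Z[\zeta]\to\mathbb F_q$. Localizing at its kernel gives a discrete valuation ring $\mathcal O$ with uniformizer $\pi$, and $\omega(t)$ reduces to $t$ modulo $\pi$.

The character $\chi=\omega^h$ has kernel $H$. Define
$$C=(\chi(b-c))_{b,c},\qquad D_a=\operatorname{diag}\big(\overline{\chi}(b-a)\big)_b.$$
Fix $x$ and $a\ne a'$, and put $M=(u_{xa}u_{yb}u_{xa'})_{y,b}$. The hypothesis and (R1) give $MC=CM$ and $MD_a=D_xM$. The columns of $M$ vanish outside
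$$S=\{b:\chi(b-a)=\chi(b-a')\}.$$
The map $b\mapsto(b-a)/(b-a')$ is a bijection from $S$ to $H\setminus\{1\}$, so $|S|=h-1$.

Let $K$ be the space of complex row vectors $k$ such that $kW$ is supported on $S$ for every word $W$ in $C$ and $D_a$, including the empty word. Applying any linear functional to a row of $M$ gives an element of $K$. The space $K$ is defined by linear equations over $\mathbb Q(\zeta)$, so it is spanned by $\Lambda=K\cap\mathcal O^q$. Both $C$ and $D_a$ preserve $\Lambda$.

**We claim that $\Lambda C\subseteq\pi\Lambda$.** For $k\in\Lambda$,
$$(kC)(c)\equiv\sum_bk(b)(b-c)^h\pmod\pi .$$
The right side is a polynomial in $c$ over $\mathbb F_q$ of degree at most $h$. It vanishes at the $q-h+1>h$ points outside $S$, so it is zero. This proves the claim.

Now let $\psi(b)=\overline\omega(b-a)$. The substitution $c-a=t(b-a)$ gives
$$D_aC\psi=\gamma\psi,\qquad\text{where }\ \gamma=\sum_{t\ne0}\chi(1-t)\overline\omega(t).$$
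At $b=a$ both sides are zero. Modulo $\pi$,
$$\gamma\equiv\sum_{t\ne0}(1-t)^ht^{-1}=-h(q-1)=h.$$
Since $h$ divides $q-1$, the element $\gamma$ is a unit of $\mathcal O$. For $k\in\Lambda$ and every $m$, the claim gives
$$\gamma^m\,k\psi=k(D_aC)^m\psi\in\pi^m\mathcal O.$$
Hence $k\psi=0$, and therefore $M\psi=0$.

The same argument with the faithful character $\overline\omega$ gives $M\overline\psi=0$. The function $\psi$ is injective and does not depend on $a'$. By (R2), $u_{xa}$ commutes with every row. This proves the main assertion.

For (1), take $H$ to be the group of nonzero squares.

For (2), we use the reduction of [BBC, Ch]. A transitive group of prime degree contains a $p$-cycle, so the graph is a Cayley graph on $\mathbb F_p$ with some connection set $T$. If the graph is neither complete nor empty, then $H=\{s\in\mathbb F_p^\times:sT=T\}$ is proper. The eigenvalues are $\sum_{t\in T}e^{2\pi i st/p}$. For $s\ne0$ they differ from $|T|$. By rational independence of the nontrivial $p$-th roots of unity, two of these coincide exactly when the corresponding values of $s$ lie in the same coset of $H$.

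So $\mathbb C[A]$ has dimension $1+(p-1)/h$. It therefore equals the span of the identity and the indicator matrices of the relations $x-y\in sH$. By (R1), the main assertion applies. The complete and empty graphs have quantum automorphism group $S_p^+\ne S_p$. ∎

## 5. Johnson graphs

**Proposition 5.1.** *Suppose that:*

1. *For $d(a,c)=2$ and $x\sim z$, the graph induced on $\mu(a,c)$ is regular, and none of its eigenvalues on $\mathbf 1^\perp$ is an eigenvalue of the graph induced on $\mu(x,z)$.*
2. *For every $b$ and distinct $a,a'\in\Gamma(b)$, some $c\in\Gamma(b)$ satisfies $c\sim a'$ and $d(a,c)=2$.*

*Then adjacent rows commute.*

*Proof.* Let $x\sim z$ and $d(a,c)=2$, and put $M=(u_{xa}u_{yb}u_{zc})_{y,b}$. If $M_{yb}\ne0$, then $y\in\mu(x,z)$ if and only if $b\in\mu(a,c)$. Since $MA=AM$, the $\mu(x,z)\times\mu(a,c)$ block of $M$ intertwines the two induced adjacency matrices. It kills $\mathbf 1^\perp$ by (1). It kills $\mathbf 1$ because $u_{xa}u_{zc}=0$. Hence this block is zero.

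Now fix $y,b$, and put $R_{xa}=u_{yb}u_{xa}u_{yb}\ge0$ for $x\in\Gamma(y)$ and $a\in\Gamma(b)$. We have shown that $R_{xa}R_{zc}=0$ when $x\sim z$ and $d(a,c)=2$. Given $a\ne a'$, choose $c$ as in (2). Compressing the $(x,c)$ entry of $Au=uA$ gives
$$\sum_{z\in\mu(x,y)}R_{zc}=\sum_{e\in\mu(b,c)}R_{xe}.$$
Multiply by $R_{xa}$ on the left and on the right. The left side vanishes, so positivity gives $R_{xa}R_{xa'}=0$.

Since $\sum_aR_{xa}=u_{yb}$, each $R_{xa}$ is idempotent. But $R_{xa}-R_{xa}^2=X^*X$ for $X=(1-u_{yb})u_{xa}u_{yb}$. So $X=0$, and $u_{xa}$ commutes with $u_{yb}$. For $a\notin\Gamma(b)$ these two projections are orthogonal. ∎

*Proof of Theorem B(2).* Let $3\le k\le n-3$. In $J(n,k)$, the common neighbours of two vertices at distance 2 form a 4-cycle, whose eigenvalues on $\mathbf1^\perp$ are $0$ and $-2$. The common neighbours of adjacent vertices form $K_{k-1}\sqcup K_{n-k-1}$, with eigenvalues $k-2$, $n-k-2$ and $-1$. So (1) holds.

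Each neighbourhood is the grid $K_k\square K_{n-k}$. Suppose $a=(i,j)$ and $a'=(i',j')$ with, say, $i\ne i'$. Then $c=(i',j'')$ with $j''\notin\{j,j'\}$ satisfies (2).

Finally, $\mu(a,c)$ determines the two elements removed from $c$ and the two added to obtain $a$. So property $(\mu)$ holds, and Lemma 2.2 gives rigidity.

For $k\ge5$, closed walks of length at most 4 in $\bar J(2k,k)$ lift to closed walks in $J(2k,k)$. So the three properties just checked pass to the folded graph.

For $n>2k$, the Kneser graph has the $k+1$ distinct eigenvalues $(-1)^i\binom{n-k-i}{k-i}$. Its adjacency matrix therefore generates the Bose–Mesner algebra of the Johnson scheme. So each of its quantum automorphisms is one of $J(n,k)$. ∎

## 6. Extending a quantum automorphism to lines and quads

### Covariant families

Call a family $T=(T_a)_{a\in V}$ of scalar $V\times V$ matrices **covariant** if
$$\sum_bu_{xa}u_{yb}\,T_a(b,c)=\sum_zT_x(y,z)\,u_{xa}u_{zc}\qquad\text{for all }x,a,y,c.\tag{1}$$
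This says that the matrix $(u_{xa}u_{yb})_{y,b}$ intertwines $T_a$ with $T_x$. So covariant families form a unital algebra. It contains $A$, the all-ones matrix $J$, and the family $E_i$ of diagonal projections onto $\Gamma_i(a)$. We need two more closure properties.

- If each $T_a$ is real symmetric, then the family of eigenprojections for a fixed eigenvalue is covariant. One interpolation polynomial works for all $a$.
- The entrywise product $T\circ A$ is covariant. Multiply (1) on the right by $A(y,z)u_{zc}$ for a fixed $z$. On the left side, replace $A(y,z)$ by $A(b,c)$ using (R1). Then sum over $z$.

### Blocks

A **$j$-block system** is a family of subsets of $V$ of equal size, called blocks, such that:

- each pair of vertices at distance $j$ lies in exactly one block;
- on each block $S$, the graph joining vertices at distance $j$ is connected and non-bipartite;
- for distinct $a,a'\in S$, some $c\in S$ satisfies $d(a,c)=j\ne d(a',c)$.

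Let $N$ be the vertex–block incidence matrix. Put $B_a(b,c)=1$ if $b,c\in\Gamma_j(a)$ and $a,b,c$ lie in one block, and put $B_a(b,c)=0$ otherwise.

**Lemma 6.1.** *Suppose $B$ is covariant.*

*(a) There is a magic unitary $w$ on the set of blocks such that $uN=Nw$, and $w_{SS'}$ commutes with row $x$ of $u$ whenever $x\in S$.*

*(b) If $u_{xa}u_{yb}u_{xa'}\ne0$, then every block containing $a$ and $b$ contains $a'$.*

*Proof.* (a) Let $x,y\in S$ and $a,c\in S'$, with $d(x,y)=d(a,c)=j$. Equation (1) reads
$$u_{xa}u_{y,S'}=u_{xa}u_{S,c}.\tag{2}$$
The right side does not depend on $y$. Summing over $a\in S'$ shows that $e(x)=u_{x,S'}u_{y,S'}$ does not depend on $y\in S\cap\Gamma_j(x)$. Also $e(x)^*=e(y)$ when $d(x,y)=j$. The distance-$j$ graph on $S$ is connected and non-bipartite, so $e$ is constant and self-adjoint. Call it $w_{SS'}$.

This is a projection below $u_{x,S'}$ for every $x\in S$. Moreover,
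$$\sum_{S'}w_{SS'}=\sum_{d(a,b)=j}u_{xa}u_{yb}=1.$$

Let $x\in S$ and $a\ne a'$. If $a$ or $a'$ lies outside $S'$, then $u_{xa}w_{SS'}u_{xa'}=0$. Otherwise choose $c\in S'$ with $d(a,c)=j\ne d(a',c)$. By (2),
$$u_{xa}w_{SS'}u_{xa'}=u_{xa}u_{S,c}u_{xa'}=0.$$
So $w_{SS'}$ commutes with row $x$.

For $a\in S'$ and $c\in S'\cap\Gamma_j(a)$, equation (2) also gives
$$u_{xa}=\sum_{S\ni x}u_{xa}u_{S,c}=\sum_{S\ni x}u_{xa}w_{SS'}.$$
Summing over $a\in S'$ yields $u_{x,S'}=\sum_{S\ni x}w_{SS'}$, that is, $uN=Nw$. Summing this over $x$ gives $\sum_Sw_{SS'}=1$, because the blocks have equal size.

(b) Let $b\in S'$. Then $u_{yb}=\sum_{S\ni y}w_{SS'}u_{yb}$, and the factors of each term commute. So some $S$ satisfies $u_{xa}w_{SS'}\ne0$ and $w_{SS'}u_{xa'}\ne0$. By (R1), the conditions $a\in S'$, $x\in S$ and $a'\in S'$ are equivalent. ∎

### Lines

A **line system** is a family of cliques of equal size $s+1\ge3$, called lines, with two properties. Every edge lies in exactly one line. A vertex outside a line is adjacent to none, one or all of its points.

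A line system is a 1-block system. Let $\Delta_a$ be the graph on the lines through $a$ in which two lines are adjacent when their union is a clique.

**Lemma 6.2.** *If no $\Delta_a$ has eigenvalue $-1$, then $B$ is covariant. This applies if each $\Delta_a$ is edgeless, a grid $K_m\square K_{m'}$ with $m,m'\ge2$, or a connected non-complete strongly regular graph.*

*Proof.* On $\Gamma(a)$, the matrix $E_1(A+I)E_1$ is $(A_{\Delta_a}+I)\otimes J_s$. Its range projection is $I\otimes J_s/s=B_a/s$, so $B$ is covariant.

The grid has eigenvalues $m+m'-2$, $m-2$, $m'-2$ and $-2$. For a strongly regular graph as stated, of valency $k$ and with $\lambda$ triangles on each edge, the restricted eigenvalues satisfy $(\theta_1+1)(\theta_2+1)=-(k-\lambda-1)\ne0$. ∎

Define the *position* of a vertex relative to a line by $\operatorname{pos}(c,L)=(N_{cL},(AN)_{cL})$. It records whether $c\in L$ and how many neighbours $c$ has on $L$. By (R1), $u_{zc}w_{lL}\ne0$ implies $\operatorname{pos}(z,l)=\operatorname{pos}(c,L)$.

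**Lemma 6.3.** *Suppose $\Gamma$ has a line system with $B$ covariant. Let $x\sim y$, $a\ne a'$ and $u_{xa}u_{yb}u_{xa'}\ne0$. Then $a,a',b$ are distinct points of a line $\ell$. For every line $l\ni x$ there are lines $L\ni a$ and $L'\ni a'$ such that*
$$\operatorname{pos}(b,L)=\operatorname{pos}(b,L')=\operatorname{pos}(y,l)$$
*and*
$$\operatorname{pos}(c,L)=\operatorname{pos}(c,L')\quad\text{for all }c\in\Gamma(b)\setminus\ell.$$

*Proof.* The first claim is Lemma 6.1(b). Choose $L,L'$ with $p\,u_{yb}\,p'\ne0$, where $p=w_{lL}u_{xa}$ and $p'=u_{xa'}w_{lL'}$. The factors of $p$ commute, as do those of $p'$. This gives $a\in L$, $a'\in L'$ and the statement about $b$.

Let $c\in\Gamma(b)\setminus\ell$, and let $m$ be the line $bc$. Every $b'\in m\setminus\{b\}$ lies outside $\ell$, so $u_{xa}u_{yb'}u_{xa'}=0$ by the first claim. Hence $p\,u_{y,m}\,p'=p\,u_{yb}\,p'\ne0$. Now
$$u_{y,m}=\sum_{k\ni y}w_{km}=\sum_{k\ni y}\ \sum_{z\in k}w_{km}u_{zc},$$
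and the factors of each term commute. So some $z$ satisfies $p\,u_{zc}\ne0$ and $u_{zc}\,p'\ne0$. Then $\operatorname{pos}(c,L)=\operatorname{pos}(z,l)=\operatorname{pos}(c,L')$. ∎

**Proposition 6.4.** *Suppose $\Gamma$ has a line system with $B$ covariant, and every line lies in a strictly larger clique. Then adjacent rows commute.*

*Proof.* Otherwise, by (R2), we are in the situation of Lemma 6.3. Take a common neighbour $z$ of $x$ and $y$ outside the line $xy$, and let $l$ be the line $xz$. Then $y\notin l$, and $y$ is adjacent to all of $l$. Hence $b\notin L$, and $b$ is adjacent to all of $L$.

It follows that $L\cap\ell=\{a\}$, so $L\ne L'$. Since $|L|\ge3$, there is a point $c\in L\setminus(L'\cup\{a\})$. It lies in $\Gamma(b)\setminus\ell$, and $\operatorname{pos}(c,L)\ne\operatorname{pos}(c,L')$. This contradicts Lemma 6.3. ∎

### Quads

A **quad system** is a family of subsets, called quads, with two properties. Every pair at distance 2 lies in exactly one quad. The quads induce primitive strongly regular graphs with common parameters $(v,k,\lambda,\mu)$.

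The complement of a primitive strongly regular graph is connected, regular and non-bipartite, and its vertices have distinct neighbourhoods. So a quad system is a 2-block system. Put $G_a=B_a\circ A$.

**Lemma 6.5.** *If $G$ is covariant, so is $B$.*

*Proof.* In a primitive strongly regular graph, the vertices at distance 2 from a given vertex induce a connected graph of valency $k-\mu>0$ [BH, §9.3]. So $B_a$ is a fixed multiple of the eigenprojection of $G_a$ for the eigenvalue $k-\mu$. ∎

## 7. Graphs of Lie type

**Collinearity graphs of polygons.** For a thick generalized $n$-gon with $n\ge4$, the lines form a line system with each $\Delta_a$ edgeless. By Lemmas 6.2 and 6.1 and (R1), $u\oplus w$ is a quantum automorphism of the incidence graph. Theorem 3.1 now completes the proof of Theorem B(1).

We turn to Theorem B(3). We use the following standard facts [BCN, Chapters 9–10; Sh]. Each graph in the table has a line system with lines of size $q+1$. In the last four rows, any two vertices at distance 2 lie in a geodesically convex subgraph, called a *symp*, which is the collinearity graph of the indicated hyperbolic quadric.

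| $\Gamma$ | $\Delta_a$ | symp |
|---|---|---|
| polar graph of rank $r\ge3$ | polar graph of rank $r-1$ | |
| $J_q(n,k)$ | grid | $Q^+(5,q)$ |
| $D_{n,n}(q)$ | $J_q(n,2)$ | $Q^+(7,q)$ |
| $E_{6,1}(q)$ | $D_{5,5}(q)$ | $Q^+(9,q)$ |
| $E_{7,7}(q)$ | $E_{6,1}(q)$ | $Q^+(11,q)$ |

Each $\Delta_a$ is a grid or a connected non-complete strongly regular graph. By Lemma 6.2 and Proposition 6.4, adjacent rows commute in all five cases.

**The last four rows.** Suppose $a,a'\in\Gamma_2(c)$ and $\mu(a,c)=\mu(a',c)$. This set contains two nonadjacent vertices, so $a'$ lies in the symp of $a$ and $c$ by convexity. In the quadratic space of the symp, $\mu(a,c)$ spans $\langle a,c\rangle^\perp$. Hence $a'\in\langle a,c\rangle$, whose only singular points are $a$ and $c$. So property $(\mu)$ holds, and Lemma 2.2 gives rigidity.

**Polar graphs.** We first observe:

(∗) *Distinct $a,a'\in\Gamma_2(b)$ with $\mu(a,b)=\mu(a',b)$ are nonadjacent.*

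Otherwise the line $aa'$ contains a neighbour $z$ of $b$. This $z$ lies in $\mu(a,b)$ and is adjacent to all its other points. That is impossible, since $\mu(a,b)$ is a nondegenerate polar space.

Fix $x$ and $a\ne a'$. Since adjacent rows commute, Lemma 2.2 shows that the nonzero columns of $(u_{xa}u_{yb}u_{xa'})_{y,b}$ lie in
$$\Omega=\{b\in\Gamma_2(a)\cap\Gamma_2(a'):\mu(a,b)=\mu(a',b)\}.$$
If $b\in\Omega$, then $d(a,a')=2$ by (∗), and $\mu(a,b)=\mu(a,a')$ by cardinality. So $\mu(a,b)$ is the same for all $b\in\Omega$. By (∗) again, $\Omega$ has no edges.

The graph $\Gamma$ is strongly regular, connected and not complete multipartite, so $0$ is not one of its eigenvalues. Lemma 2.1 therefore applies to every eigenvector, and (R2) gives rigidity.

**Non-bipartite dual polar graphs.** We use these facts [BCN, §9.4]:

- Every edge lies in a unique maximal clique, called a line. Each line has a unique point nearest to any given vertex.
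- There is a quad system whose quads cover all edges. A quad contains every line that meets it twice. All quads are copies of the collinearity graph of one thick generalized quadrangle.
- The intersection numbers satisfy $c_j>c_2\geq 2$ for $j\ge3$.

If $b,c\in\Gamma_2(a)$ are adjacent, the line $bc$ contains a neighbour of $a$. Quads are convex, so this line lies in the quad of $a$ and $b$. Hence $G=E_2AE_2$ is covariant, and Lemmas 6.5 and 6.1 provide $w$.

For quads $S,S'$, the matrix $(w_{SS'}u_{xa})_{x\in S,\,a\in S'}$ is a magic unitary in the corner with unit $w_{SS'}$. By (R1), it intertwines the isomorphic graphs on $S$ and $S'$. Its entries commute by Theorem B(1). For $x,y\in S$,
$$u_{xa}u_{yb}=\sum_{S'}(w_{SS'}u_{xa})(w_{SS'}u_{yb}).$$
So rows at distance at most 2 commute.

Now induct on $j=d(x,y)\ge3$, and suppose $u_{xa}u_{yb}u_{xa'}\ne0$. By Lemma 2.2, all $c_j$ vertices of $\Gamma(a)\cap\Gamma_{j-1}(b)$ are adjacent to $a'$. They are pairwise nonadjacent, by the nearest-point property. But vertices at distance 2 have only $c_2$ common neighbours, and the common neighbours of adjacent vertices form a clique. So $a=a'$, and (R2) completes the induction. This proves Theorem B(3). ∎

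## 8. Forms graphs

The vertices of $\mathrm{Bil}(d\times m,q)$, $\mathrm{Alt}(n,q)$ and $\mathrm{Her}(d,q)$ are, respectively, the $d\times m$ matrices over $\mathbb F_q$, the alternating $n\times n$ matrices over $\mathbb F_q$, and the Hermitian $d\times d$ matrices over $\mathbb F_{q^2}$. Distance is the rank of the difference, halved in the alternating case [BCN, §9.5]. We assume $m\ge d\ge2$ and $n\ge4$. Lists of three values below refer to the families in this order.

For $a\in\Gamma_2(0)$, let $W(a)$ be the $\mathbb F_q$-space of vertices whose row and column spaces lie in those of $a$. Additivity of rank gives $\mu(0,a)\subseteq W(a)$.

The determinant or Pfaffian is a nondegenerate quadratic form $Q$ on $W(a)$, of type $O^+_4$, $O^+_6$ or $O^-_4$. Distinct vertices of $W(a)$ are adjacent exactly when their difference is singular. Let $\beta$ be the polar bilinear form of $Q$.

### Property $(\mu)$

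By translation it suffices to consider $c=0$. We have
$$\mu(0,a)=\{r\in W(a):Q(r)=0,\ \beta(r,a)=Q(a)\}.$$
This set contains one vector from each singular projective point outside $a^\perp$. There are $q^2+q$, $q^4+q^2$ or $q^2-q$ such points. A hyperplane contains at most $2q+1$, $q(q+1)^2+1$ or $q+1$ singular points.

So $\mu(0,a)$ spans $W(a)$, except in the Hermitian case with $q=2$. When it spans, it determines $W(a)$, then the vector $a/Q(a)$, and hence $a$. In the exceptional case it equals $\{r,a-r\}$, and $a$ is the sum of its two elements.

Thus property $(\mu)$ always holds. By Lemma 2.2, it remains to show that adjacent rows commute.

### The case $q\ge3$

Take as lines the cosets of $\mathbb F_qe$ with $e\sim0$. The $2\times2$ minors of $a+te$ are affine functions of $t$; in the alternating case the same holds for the $4\times4$ principal Pfaffians. So these lines form a line system. The graph $\Delta_a$ is a grid, $J_q(n,2)$, or edgeless. By Lemma 6.2, $B$ is covariant. Proposition 6.4 settles the bilinear and alternating cases.

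In the Hermitian case, suppose we are in the situation of Lemma 6.3, and choose $l$ different from the line $xy$. Then $L=a+\mathbb F_qe$ and $L'=a'+\mathbb F_qe'$ both differ from $\ell$.

The vertex $b+e\in\Gamma(b)\setminus\ell$ is adjacent to $a+e\in L$. So it has a neighbour $a'+te'\in L'$. The matrix $b-a'+e$ has rank 2, so $t\ne0$. Thus $e$, $e'$ and the direction of $\ell$ all lie in $W=W(b-a'+e)$. As $W$ is elliptic, non-proportional singular vectors in it are never orthogonal.

Let $r\in W$ be a nonzero singular vector not parallel to $\ell$. Then $b+r\in\Gamma(b)\setminus\ell$, and $Q(b-a+r)\ne0$. So $b+r$ has a neighbour on $L$ if and only if $\beta(b-a+r,e)\ne0$. The same holds for $L'$. Lemma 6.3 gives
$$\beta(b-a+r,e)=0\iff\beta(b-a'+r,e')=0.$$
We obtain a contradiction in both possible cases.

- If $e'$ is not proportional to $e$, choose a nonzero multiple $r$ of $e$ that makes the right-hand expression zero. The left-hand one is $\beta(b-a,e)\ne0$.
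- If $e'$ is proportional to $e$, choose $r$ in a third singular direction, scaled to make the right-hand expression zero. The left-hand one is $\beta(a'-a,e)\ne0$.

So adjacent rows commute.

### The case $q=2$

The cosets of the spaces $W(a)$ form a quad system, with parameters $(16,9,4,6)$, $(64,35,18,20)$ or $(16,5,0,2)$. We first show that $G$ is covariant. Let $b$ and $c=b+e$ be adjacent vertices of $\Gamma_2(0)$, and put $W=W(b)$.

In the Hermitian case, $e\notin W$ would force $c$ to have rank 3. So $G=E_2AE_2$.

In the other two cases, let $t$ be the number of common neighbours of $0,b,c$. All of them lie in $W$.

- Suppose $e\in W$. Then $\beta(b,e)=0$, and we count the $r\in W$ with $Q(r)=0$, $\beta(r,b)=1$ and $\beta(r,e)=0$. This is twice the number of singular vectors of $e^\perp/\langle e\rangle$ not orthogonal to the image of $b$. So $t=t_1$, where $t_1=4$ or $12$.
- Suppose $e\notin W$. Since $c$ has the same rank as $b$, we can write $e=v\otimes\phi$ (after transposing if necessary) or $e=v\wedge\phi$, with $v$ in the column space of $b$ and $\phi$ outside its row space. The neighbours of $c$ in $W$ form the coset $b+U$, where $U$ consists of the elements of $W$ having $v$ as a factor. The space $U$ is maximal totally singular, so $Q$ is a nonconstant affine function on $b+U$. Hence $t=t_0$, where $t_0=|U|/2=2$ or $4$.

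Since $t$ is the $(b,c)$ entry of $AE_1A$, we get
$$G=\frac1{t_1-t_0}\,E_2\big((AE_1A)\circ A-t_0A\big)E_2,$$
which is covariant. So Lemma 6.1 applies to all three families.

Let $x\sim y$ and $u_{xa}u_{yb}u_{xa'}\ne0$. Then $a\sim b\sim a'$, and $a'$ lies in every quad through $a$ and $b$. If $d\ge3$, or $n\ge5$ in the alternating case, these quads intersect in $\{a,b\}$. Hence $a'=a$, and adjacent rows commute.

There remains $\mathrm{Bil}(2\times m,2)$ with $m\ge3$. Write $b=a+v\otimes\phi$. The quads through $a$ and $b$ intersect in $a+\mathbb F_2^2\otimes\phi$. If $a'\ne a$, then $a'=a+v'\otimes\phi$ with $v'\notin\{0,v\}$. By the same reasoning, row $y$ of $M=(u_{xa}u_{zc}u_{xa'})_{z,c}$ is supported on $b$ and $b'=a+(v+v')\otimes\phi$.

Choose $\psi\notin\{0,\phi\}$ and put $c=a+v\otimes\psi$. This vertex is adjacent to $a$ and $b$, but not to $a'$ or $b'$. So column $c$ of $M$ vanishes, and
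$$M_{yb}=(MA)_{yc}=(AM)_{yc}=0,$$
a contradiction. This proves Theorem B(4). ∎

## 9. Bipartite graphs and Theorem A

*Proof of Theorem B(5).* Each listed graph is connected and bipartite, say with sides $V_0$ and $V_1$. It has an automorphism $\sigma$ exchanging the sides, and distinct vertices have distinct neighbourhoods.

For $x\in V_i$, put $e_x=u_{x,V_i}$. Parity of distance gives $e_x(1-e_y)=0$ for all $x,y$. So $e=e_x$ is independent of $x$, and is therefore central in the algebra generated by $u$. We treat the corners $e$ and $1-e$ separately, composing with $\sigma$ in the second. We may thus assume $u=u_0\oplus u_1$, with $u_i$ indexed by $V_i$.

For $y\in V_1$ and $a\in V_0$, we have $u_{y,\Gamma(a)}=\sum_{x\sim y}u_{xa}$. The sets $\Gamma(a)$ separate the points of $V_1$. So the entries of $u_1$ lie in the algebra generated by those of $u_0$, and it suffices to show that the latter commute.

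Now $u_0$ is a quantum automorphism of the halved graph. For the doubled odd graphs, the doubled Grassmann graphs and $D_n(q)$, the halved graphs are $J(2k+1,k)$, $J_q(2k+1,k)$ and $D_{n,n}(q)$. The graphs $J(3,1)=K_3$ and $J(5,2)$ are rigid [S1]. The others are rigid by Theorem B(2) and B(3), except for the complete graphs $J_q(3,1)$ and $D_{3,3}(q)$.

Those two cases are the point–hyperplane incidence graphs of $\mathrm{PG}(2,q)$ and $\mathrm{PG}(3,q)$. So it remains to treat the incidence graph of $\mathrm{PG}(m,q)$. The case $m=2$ is Theorem 3.1.

Let $m\ge3$, and let $V_0$ be the set of points. For points $b,c\ne a$, the entry $(E_2AE_1AE_2)_a(b,c)$ counts the hyperplanes through $a,b,c$. It takes two different values, according as the points are collinear or not. Subtracting a multiple of $E_2JE_2$ and rescaling gives the family $B$ of the projective lines, which is therefore covariant for $u_0$. Proposition 6.4, applied to the complete graph on $V_0$ with this line system, shows that all rows of $u_0$ commute. ∎

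*Proof of Theorem A.* Cycles of length other than 4 are rigid [Ba]. The Hamming graphs and odd graphs are settled in [S1].

By [S2, Theorem 2.2], a graph with two nontrivial automorphisms of disjoint support has quantum symmetry. On binary words, let $\sigma$ swap the first two coordinates, and put $\tau(x)=\sigma(x)+e_1+e_2$. Then $\sigma$ moves only words with $x_1\ne x_2$, and $\tau$ moves only words with $x_1=x_2$. They induce such a pair on each halved, folded and folded halved cube of diameter at least 3.

Every other graph in Theorem A is covered by Theorem B. ∎
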